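\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\spa}[1]{\langle #1\rangle}

\begin{document}

\title[Linear contact loci and identifiability]{On the linearity of contact loci and the identifiability of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^r$ be an integral variety of dimension $n$ whose $(k+1)$-secant variety has dimension $(k+1)(n+1)-1$. We prove that the general tangential $k$-contact locus of $X$ is a union of $k$ independent linear spaces. Hence, if $X$ is not uniruled by lines, it is not tangentially weakly $k$-defective and it is $k$-identifiable. The same conclusion holds if the Gauss map of $X$ is generically finite, only finitely many $s$-planes of $X$ pass through a general point, and the $(k+s)$-secant variety has dimension $(k+s)(n+1)-1$. For tangential weak defectivity the number $k+s$ is optimal, for all $k\ge2$ and $s\ge1$. The hypothesis on linear spaces cannot be dropped even for identifiability: we exhibit a fourfold in $\PP^{14}$ which is a counterexample to a theorem of Massarenti and Mella.
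\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be an integral, non-degenerate complex variety of dimension $n\geq 1$, and let $\sigma_k(X)$ be its $k$-th secant variety. One calls $X$ \emph{$k$-identifiable} if a general point of $\sigma_k(X)$ is spanned by only one set of $k$ points of $X$. For a variety of rank one tensors, this is the uniqueness of the decomposition of a general tensor of rank $k$.

Dimensions of secant varieties are much easier to compute than numbers of decompositions. So one would like to deduce $k$-identifiability from the condition
\[
(N_h)\qquad\qquad \dim\sigma_h(X)=h(n+1)-1,
\]
with $h$ as close to $k$ as possible. The link is the \emph{tangential $k$-contact locus} $\Gamma_k$, along which the span of $k$ general tangent spaces is tangent to $X$ (\cite{cc3,co}). Put $t_k=\dim\Gamma_k$. As in \cite[Definition 3.1]{bbc}, we call $X$ \emph{weakly $k$-defective} if $t_k>0$. Thus weak defectivity is always meant in the tangential sense, and $t_1=0$ says that the Gauss map is generically finite.

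Ballico, Bernardi and Chiantini proved in \cite[Theorem 5.1]{bbc} that $X$ is not weakly $k$-defective, hence $k$-identifiable, if it is not uniruled by lines, $(N_{k+n-1})$ holds and $\sigma_{k+n-1}(X)\neq\PP^r$. Our first result replaces $k+n-1$ by $k+1$, allows the secant variety to fill $\PP^r$, and describes the contact locus with no hypothesis on lines.

\begin{theorem*}[see Theorem \ref{linear} and Corollary \ref{nolines}]
If $(N_{k+1})$ holds, then $\Gamma_k$ is a union of $k$ linearly independent linear spaces. If moreover $X$ is not uniruled by lines, then $X$ is not weakly $j$-defective, and it is $j$-identifiable, for every $j\le k$.
\end{theorem*}

For varieties which are uniruled by lines we determine exactly how many additional points are needed.

\begin{theorem*}[see Theorems \ref{main} and \ref{scroll}]
Let $s\ge1$. Assume that $t_1=0$ and that at most finitely many $s$-dimensional linear spaces contained in $X$ pass through a general point. If $(N_{k+s})$ holds, then $X$ is not weakly $j$-defective, and it is $j$-identifiable, for every $j\le k$.

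For all $k\ge2$ and $s\ge1$ there is a weakly $k$-defective scroll of dimension $s+1$ which satisfies these hypotheses with $(N_{k+s-1})$ in place of $(N_{k+s})$. It is smooth if $k\ge3$.
\end{theorem*}

Let us compare these statements with the work which followed \cite{bbc}; we quote \cite{cm} and \cite{mm} from their arXiv versions. Casarotti and Mella extended the bound of \cite{bbc} to all varieties with $t_1=0$ (\cite[Corollary 22]{cm}, first part). They also state that $t_1=0$ and $(N_{k+1})$ imply $t_k=0$ as soon as $k\geq 2n$ (\cite[Corollary 22]{cm}, second part). Later Massarenti and Mella stated that $t_1=0$ and $(N_{k+1})$ imply $k$-identifiability for every $k$ (\cite[Theorem 1.5]{mm}). To our knowledge these are the strongest general statements in the literature.

Neither of the last two statements is correct as it stands. Our scrolls contradict the former, and show that for varieties with $t_1=0$ and $n\ge2$ the number $k+n-1$ cannot be lowered (Remark \ref{remcm}). The latter is contradicted by an example which can be checked by hand.

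\begin{theorem*}[see Theorem \ref{fourfold}]
There is a fourfold $X\subset\PP^{14}$ with generically finite Gauss map and $\sigma_3(X)=\PP^{14}$ which is not $2$-identifiable.
\end{theorem*}

For this reason we use no result of \cite{cm} or \cite{mm}. In Section \ref{appl} we check that the conclusion of \cite[Theorem 1.5]{mm} does hold for all Segre-Veronese varieties, and we treat the weak defectivity of Grassmannians. We do not know whether that conclusion holds for all $k\ge3$, or for all smooth varieties.

Two of our ingredients are known. The tangent space to the contact locus is the kernel of a second fundamental form, as for Gauss fibers in \cite{gh} and in the Hessian criterion of \cite{cov}. The idea of intersecting two spans of tangent spaces which differ in one point comes from \cite[Lemmas 16 and 20]{cm}. The new step is to evaluate the second fundamental form on two vectors tangent to two \emph{different} contact loci. By symmetry the value lies in both spans, and this information survives when the two loci come together.

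\section{General notation}

We work over $\CC$. Write $\PP^r=\PP(V)$, let $\widehat X\subset V$ be the cone over $X$, and let $X^\circ$ be the set of non-zero smooth points of $\widehat X$. For $x\in X^\circ$ we denote by $T_x\subset V$ the tangent space to $\widehat X$, of dimension $n+1$. For a list $A=(x_1,\dots,x_k)$ of points of $X^\circ$ we set
\[
M_A=T_{x_1}+\dots+T_{x_k},\qquad Z(A)=\{y\in X^\circ : T_y\subset M_A\}.
\]
We write $A\cup y$ and $A\setminus x_j$ for the lists obtained by adding or removing a point. By Terracini's lemma, $(N_k)$ holds if and only if the sum defining $M_A$ is direct for general $A$. So $(N_k)$ implies $(N_j)$ for $j\le k$.

\begin{definition}
The locus $\Gamma_k(A)\subset X$ is the closure of the image of those irreducible components of $Z(A)$ which contain a point of $A$. For general $A$ we denote it by $\Gamma_k$, and $t_k=\dim\Gamma_k$.
\end{definition}

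We regard vector fields on $X^\circ$ as $V$-valued functions, and write $\partial_v$ for the derivative along $v$. The \emph{second fundamental form} at $x$ is the bilinear map
\[
\II_x:T_x\times T_x\to V/T_x,\qquad \II_x(v,w)=\partial_v\tilde w \bmod T_x,
\]
where $\tilde w$ is any local vector field extending $w$. It is symmetric, because the bracket of two vector fields is a vector field. For a subspace $M\supset T_x$ we write $\II_x(v,w)\in M$ instead of $\II_x(v,w)\in M/T_x$. For $x\in A$ we put
\[
K_x(A)=\{v\in T_x:\ \II_x(v,w)\in M_A\ \text{ for all } w\in T_x\}.
\]

We will use the trisecant lemma in the following form (\cite[Proposition 2.6]{cc1}): if $Y$ is an integral non-degenerate variety of codimension at least $k$, then the span of $k$ general points of $Y$ contains no other point of $Y$.

\section{Linearity of contact loci and identifiability}

Assume $(N_k)$. Let $\Omega_k\subset (X^\circ)^k$ be the set of lists $A$ for which the sum $M_A$ is direct and each $K_{x_i}(A)$ has its generic dimension. It is open, dense and invariant under permutations. The spaces $M_A$ and $K_{x_i}(A)$ form vector bundles on $\Omega_k$.

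\begin{lemma}\label{tangent}
Assume $(N_k)$.
\begin{enumerate}
\item[(i)] If $A\in\Omega_k$ and $x\in A$, then $Z(A)$ is smooth at $x$, with tangent space $K_x(A)$. In particular $x\in K_x(A)$ and $\dim K_x(A)=t_k+1$.
\item[(ii)] Let $q$ be a general point of the cone over $\sigma_k(X)$, and let $A=(x_i)$ and $B=(y_i)$ be elements of $\widehat X^k$ with sum $q$. Then $A,B\in\Omega_k$, and every $y_j$ belongs to $K_{x_1}(A)\oplus\dots\oplus K_{x_k}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the morphism $\varphi:A\mapsto M_A$ from $\Omega_k$ to a Grassmannian. Its differential sends $(v_1,\dots,v_k)$ to the map $M_A\to V/M_A$ whose restriction to $T_{x_i}$ is $\II_{x_i}(v_i,\cdot)$ modulo $M_A$. Hence $\ker d\varphi_A=\prod_i K_{x_i}(A)$. So $\varphi$ has constant rank, and its fiber through $A$ is smooth, with this kernel as tangent space. The fiber is $\Omega_k\cap Z(A)^k$, which proves the first assertion. The others follow because $Z(A)$ is a cone and, by symmetry, $\dim K_{x_i}(A)$ does not depend on $i$.

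(ii) The cone $\widehat\sigma$ over $\sigma_k(X)$ has the same dimension as $\widehat X^k$. So $q$ is not in the image of $\widehat X^k\setminus\Omega_k$ under the sum map $\Sigma:\widehat X^k\to\widehat\sigma$. As $q$ is a smooth point of $\widehat\sigma$, the map $\Sigma$ is \'etale at $A$ and at $B$. Near these points $\varphi=\gamma\circ\Sigma$, where $\gamma$ is the Gauss map of $\widehat\sigma$. Therefore
\[
\bigoplus_i K_{x_i}(A)=\ker d\gamma_q=\bigoplus_j K_{y_j}(B),
\]
and the last space contains every $y_j$.
\end{proof}

The following lemma is the key point of the paper.

\begin{lemma}\label{key}
Assume $(N_{k+1})$. If $A\in\Omega_k$ and $x\in A$, then $\II_x(v,v')=0$ for all $v,v'\in K_x(A)$.
\end{lemma}

\begin{proof}
For $k=1$ this follows from the definition of $K_x(A)$. Let $k\ge2$, assume $x=x_1$, and fix $j\in\{2,\dots,k\}$. For $y\in X^\circ$ let $A'$ be the list obtained from $A$ by replacing $x_j$ with $y$. The set
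\[
\Theta=\{(A,y): A\in\Omega_k,\ A'\in\Omega_k\}
\]
is open in $(X^\circ)^{k+1}$, hence irreducible. On $\Theta$ the form $\II_{x_1}$ induces a map of vector bundles
\[
\beta: K_{x_1}(A)\otimes K_{x_1}(A')\longrightarrow V/M_{A\setminus x_j}.
\]
Take $v\in K_{x_1}(A)$ and $v'\in K_{x_1}(A')$. Since $\II_{x_1}$ is symmetric, $\II_{x_1}(v,v')$ lies both in $M_A$ and in $M_{A'}$. If $(A,y)$ is general, the spaces $T_{x_1},\dots,T_{x_k},T_y$ are independent, so that $M_A\cap M_{A'}=M_{A\setminus x_j}$. Thus $\beta$ vanishes on a dense subset of $\Theta$, hence everywhere.

For every $A\in\Omega_k$ the pair $(A,x_j)$ belongs to $\Theta$, and there $A'=A$. So for $v,v'\in K_{x_1}(A)$ we obtain
\[
\II_{x_1}(v,v')\in\bigcap_{j=2}^k M_{A\setminus x_j}=T_{x_1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{linear}
Assume $(N_{k+1})$. For every $A\in\Omega_k$, the locus $\Gamma_k(A)$ is the union of the $k$ linearly independent linear spaces $\PP(K_x(A))$, $x\in A$.
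\end{theorem}

\begin{proof}
The spaces $K_{x_i}(A)\subset T_{x_i}$ are independent. By Lemma \ref{tangent}(i), only one component of $Z(A)$ passes through each $x_i$. By symmetry, it is enough to show that a neighborhood $Z$ of $x_1$ in $Z(A)$ is open in $K_{x_1}(A)$.

Keep $B=(x_2,\dots,x_k)$ fixed. For $y\in X^\circ$ near $x_1$ put $M(y)=T_y\oplus M_B$ and $K(y)=K_y(B\cup y)$. If $v$ is a local section of the bundle $K$ and $w$ is a vector field, then $\partial_vw$ and $\partial_wv$ are sections of $M$, by the definition of $K$. Since $M_B$ is constant, $\partial_v$ maps sections of $M$ to sections of $M$.

Let $v,v'$ be sections of $K$. By Lemma \ref{key}, $z=\partial_{v'}v$ is tangent to $X^\circ$. For every vector field $w$, the function
\[
\partial_wz=\partial_{v'}(\partial_wv)+\partial_{[w,v']}v
\]
is a section of $M$. Hence $\partial_{v'}v$ is again a section of $K$.

For $y\in Z$ we have $M(y)=M_A$, so $Z(B\cup y)=Z(A)$, and the tangent space to $Z$ at $y$ is $K(y)$. We have just shown that the map $y\mapsto K(y)$ has zero differential along $Z$. Taking $Z$ connected, this map is constant, and $Z$ is open in $x_1+K(x_1)=K(x_1)$.
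\end{proof}

Next we control the growth of the contact loci, refining \cite[Lemma 3.5]{bbc} and \cite[Lemma 20]{cm}. Notice that under $(N_h)$ we have $t_1\le\dots\le t_h$, because $K_x(A)\subset K_x(A\cup y)$.

\begin{lemma}\label{convex}
Let $j\ge2$ and assume $(N_{j+1})$. Then $t_{j+1}-t_j\ge t_j-t_{j-1}$. Moreover, let $A$ be a general list of $j-1$ points and let $x\in A$. If $K_x(A\cup y)$ does not depend on the general point $y$, then $t_j=t_{j-1}$.
\end{lemma}

\begin{proof}
For general $y,y'$ we have $M_{A\cup y}\cap M_{A\cup y'}=M_A$. Therefore
\[
K_x(A\cup y)\cap K_x(A\cup y')=K_x(A),\qquad K_x(A\cup y)+K_x(A\cup y')\subset K_x(A\cup y\cup y').
\]
Both assertions now follow from Lemma \ref{tangent}(i).
\end{proof}

\begin{theorem}\label{main}
Let $k,s\ge1$. Assume that $t_1=0$, that at most finitely many $s$-dimensional linear spaces contained in $X$ pass through a general point of $X$, and that $(N_{k+s})$ holds. Then $X$ is not weakly $j$-defective, and it is $j$-identifiable, for every $j\le k$.
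\end{theorem}

\begin{proof}
Suppose that $t_k>0$, and let $i$ be the least index with $t_i>0$. Then $2\le i\le k$. Put $h=k+s-1$. By Lemma \ref{convex},
\[
0=t_{i-1}<t_i<\dots<t_h,
\]
so $t_h\ge h-i+1\ge s$. Let $A$ be a general list of $h-1$ points, let $x\in A$, and let $y$ be general. Since $(N_{h+1})$ holds, Theorem \ref{linear} shows that $\PP(K_x(A\cup y))$ is a linear space of dimension $t_h$, contained in $X$ and passing through $[x]$. If $t_h>s$, it contains infinitely many $s$-planes through $[x]$. Hence $t_h=s$, and $K_x(A\cup y)$ takes finitely many values as $y$ varies. As $X$ is irreducible, it does not depend on $y$. Lemma \ref{convex} gives $t_h=t_{h-1}$, a contradiction. Thus $t_j=0$ for all $j\le k$.

Now let $q=x_1+\dots+x_j$ be general. We have $K_{x_l}(x_1,\dots,x_j)=\spa{x_l}$ for all $l$. By Lemma \ref{tangent}(ii), every decomposition of $q$ with $j$ summands lies in $\spa{x_1,\dots,x_j}$. By $(N_{j+1})$ the codimension of $X$ is at least $j(n+1)$, so the trisecant lemma shows that the decomposition is unique.
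\end{proof}

\begin{corollary}\label{nolines}
If $X$ is not uniruled by lines and $(N_{k+1})$ holds, then $X$ is not weakly $j$-defective, and it is $j$-identifiable, for every $j\le k$.
\end{corollary}

\begin{proof}
Theorem \ref{linear} gives $t_1=0$. Apply Theorem \ref{main} with $s=1$.
\end{proof}

\begin{remark}\label{remn}
If $n\ge2$ and $t_1=0$, the hypothesis on linear spaces always holds with $s=n-1$. Indeed, an $(n-1)$-plane of $X$ through a general point $[x]$ gives a hyperplane of $T_x$ on which the non-zero form $\II_x$ vanishes, and there are at most two such hyperplanes. So Theorem \ref{main} also contains the bound $k+n-1$ of \cite{bbc} and \cite{cm}.
\end{remark}

\section{Remarks on the sharpness of the hypotheses}

We first show that both conclusions of Corollary \ref{nolines} can fail when $\sigma_{k+1}(X)$ loses a single dimension, however large $r$ is.

\begin{example}\label{exone}
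Fix $k,n\ge2$ and $d\ge2k+1$. Let $g(y)=(y,y^2,\dots,y^k)$, and let $h(u)$ be the vector of all monomials of degree at most $d$ in $u\in\CC^{n-1}$. Let $\widehat X$ be the closure of the set of vectors $\rho\,(g(y),h(u))$, with $\rho,y\in\CC$. The second component maps $X$ rationally onto a Veronese variety, which contains no lines, and the general fiber is a rational normal curve of degree $k$. So $X$ has dimension $n$ and is not uniruled by lines.

A general $T_x$ projects onto a tangent space to the Veronese cone, with kernel $\spa{(g'(y),0)}$. The tangent spaces at $k+1$ distinct points of the Veronese variety are independent, as $d\ge 2k+1$, and $k$ general vectors $g'(y_i)$ form a basis of $\CC^k$. Hence $(N_k)$ holds and $\dim\sigma_{k+1}(X)=(k+1)(n+1)-2$. For a general list $A$ of $k$ points, $M_A$ contains $\CC^k\oplus0$, so it is tangent to $X$ along the $k$ fibers through $A$. Thus $t_k>0$.

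Finally, fix general $\rho_i,u_i$ and a general $p\in\CC^k$, and consider the equations $\sum_{i=1}^k\rho_iy_i^l=p_l$, $1\le l\le k$. No partial sum of the $\rho_i$ is zero, so Vandermonde's determinant shows that there are no solutions at infinity. By B\'ezout's theorem there are $k!$ solutions, which are distinct because $p$ is general. They give different decompositions of one general point of $\sigma_k(X)$.
\end{example}

The next result shows that the number $k+s$ in Theorem \ref{main} is optimal.

\begin{theorem}\label{scroll}
For all $k\ge2$ and $s\ge1$ there is a non-degenerate scroll $X\subset\PP^r$ over $\PP^1$, of dimension $n=s+1$ and with $r$ arbitrarily large, such that:
\begin{enumerate}
\item[(i)] exactly one $s$-plane of $X$ passes through a general point;
\item[(ii)] $(N_{k+s-1})$ holds and $\dim\sigma_{k+s}(X)=(k+s)(n+1)-2$;
\item[(iii)] $t_j=\max\{0,j-k+1\}$ for $1\le j\le k+s-1$, so that $t_1=0$ and $t_k=1$;
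\item[(iv)] $X$ is smooth if $k\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $d\ge(k+s)(s+2)$. Let $V=V_0\oplus W$, with $V_0=\CC^{k+s-1}$ and $W=\CC^{d+1}$, and let $\pi:V\to W$ be the projection. Consider the rational normal curves
\[
g(u)=(1,u,\dots,u^{k+s-2})\in V_0,\qquad h(u)=(1,u,\dots,u^d)\in W.
\]
By Hermite interpolation, for distinct $u_1,\dots,u_{k+s}$,
\begin{equation}\label{hermite}
\text{the vectors } h^{(i)}(u_l),\ 0\le i\le s+1,\ 1\le l\le k+s,\text{ are independent.}
\end{equation}
On $\PP^1$, let $\mathcal L\subset V_0\otimes\Oo$ be the subbundle spanned by $g$, and let $\mathcal P\subset W\otimes\Oo$ be the osculating subbundle spanned by $h,\dots,h^{(s-1)}$. Viewing $W$ as the space of binary forms of degree $d$, the fiber of $\mathcal P$ at a linear form $\ell$ consists of the multiples of $\ell^{d-s+1}$. So $\mathcal P\cong\Oo(s-1-d)^{\oplus s}$. Choose a general map $\epsilon:\mathcal P\to V_0\otimes\Oo$. Let $\mathcal E\subset V\otimes\Oo$ be the direct sum of $\mathcal L$ and the graph of $\epsilon$, with fibers $E_u$, and put
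\[
X=\bigcup_{u\in\PP^1}\PP(E_u).
\]
The $s$-planes $\PP(E_u)$ are pairwise disjoint, since distinct fibers of $\mathcal P$, and of $\mathcal L$, meet only in $0$. The span of $\widehat X$ contains $V_0$ and projects onto $W$, so $X$ is non-degenerate.

Put $e_i=\epsilon(h^{(i)})$ and $w_i=e_i+h^{(i)}$. Then $g,w_0,\dots,w_{s-1}$ is a frame of $\mathcal E$, and
\[
w_i'=w_{i+1}+f_i,\qquad f_i:=e_i'-e_{i+1}\in V_0\qquad(0\le i\le s-2).
\]
Set $E_u^-=\spa{g,w_0,\dots,w_{s-2}}$ and $F_u=\spa{g,g',f_0,\dots,f_{s-2}}$, all vectors being evaluated at $u$. Differentiation induces a linear map $\delta:E_u\to V/E_u$. It sends $E_u^-$ onto $(F_u+E_u)/E_u\cong F_u/\spa g$, while $w_{s-1}'\notin V_0+E_u$. Thus $\delta$ is injective if and only if $\dim F_u=s+1$.

The $1$-jet of $\epsilon$ at a given point can be prescribed freely, hence so can $f_0(u),\dots,f_{s-2}(u)$. For $s\ge2$, the dependence of $s-1$ vectors in the $(k+s-3)$-dimensional space $V_0/\spa{g,g'}$ is a condition of codimension $k-1$. For $s=1$ there is no condition. After a change of coordinate, the same applies to the point at infinity. Hence, for general $\epsilon$, the map $\delta$ is injective for general $u$, and for all $u\in\PP^1$ if $k\ge3$. In the latter case the injective map $\PP(\mathcal E)\to\PP(V)$ is an immersion. This proves (iv).

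Let $x=ag+\sum a_iw_i\in E_u$ be general, and let $x',x''$ be its derivatives in $u$ with the coefficients kept constant. Then $T_x=E_u\oplus\spa{x'}$, so that
\[
\pi(T_x)=\spa{h(u),\dots,h^{(s)}(u)},\qquad T_x\cap V_0=\spa{g(u)}.
\]
Let $A$ be a general list of $j\le k+s$ points, lying over $u_1,\dots,u_j$. By \eqref{hermite},
\begin{equation}\label{trace}
M_A\cap V_0=\spa{g(u_1),\dots,g(u_j)},\qquad \dim M_A=j(s+1)+\min\{j,k+s-1\}.
\end{equation}
This proves (ii).

Take $x=x_1$ and $u=u_1$. The form $\II_x$ vanishes on $E_u\times E_u$, and for $\xi=v+\mu x'$, with $v\in E_u$, we have
\[
\II_x(\xi,x')=\delta v+\mu x'',\qquad \II_x(\xi,\xi)=2\mu\,\delta v+\mu^2x''.
\]
The vector $h^{(s+1)}(u)$ occurs in $\pi(x'')$ with coefficient $a_{s-1}\ne0$, and it does not occur in $\pi(\delta v)$. So, by \eqref{hermite}, neither expression lies in $M_A$ when $\mu\neq0$. In particular every line of $X$ through $[x]$ lies in $\PP(E_u)$, which proves (i). It also follows that
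\[
K_x(A)=\{v\in E_u:\delta v\in M_A/E_u\}=\spa x\oplus\{v\in E_u^-:\delta v\in M_A/E_u\}.
\]
The last summand is isomorphic to $(F_u\cap M_A)/\spa{g(u)}$.

Let $j\le k+s-1$, so that $g(u_1),\dots,g(u_j)$ are independent. The space $V_0/F_u$ has dimension $k-2$, and the general vectors $g(u_2),\dots,g(u_j)$ span a subspace of it of dimension $\min\{j-1,k-2\}$. By \eqref{trace} and Lemma \ref{tangent}(i), $t_j=j-1-\min\{j-1,k-2\}$. This proves (iii).
\end{proof}

\begin{remark}\label{remcm}
For all $n\ge2$ and $k\ge3$ we obtain a smooth weakly $k$-defective $n$-fold which satisfies $(N_{k+n-2})$. So the bound of Remark \ref{remn} is optimal even among smooth varieties. For $n=3$ and any $k\ge3$ we have $t_{k-1}=0$, the locus $\Gamma_k$ is a union of $k$ lines, and $(N_{k+1})$ holds. For $k\geq 6$ this contradicts Lemma 17, Theorem 18 and the second part of Corollary 22 of \cite{cm}.
\end{remark}

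A weakly $k$-defective variety may still be $k$-identifiable. So one could hope, as stated in \cite[Theorem 1.5]{mm}, that $t_1=0$ and $(N_{k+1})$ are enough for identifiability. They are not.

\begin{theorem}\label{fourfold}
Let $g(u)=(1,u,u^2)$, $h(u)=(1,u,\dots,u^5)$ and $f(y)=(y,y^3,\dots,y^{11})$. Let $X\subset\PP^{14}$ be the variety whose cone is the closure of the set of vectors
\[
x(a,b,c,u,y)=\bigl(a\,g(u)+b\,g'(u),\ b\,f(y),\ c\,h(u)\bigr)\in\CC^3\oplus\CC^6\oplus\CC^6.
\]
Then $X$ is an integral non-degenerate fourfold, $(N_3)$ holds, the Gauss map of $X$ is generically finite, and $X$ is not $2$-identifiable.
\end{theorem}

\begin{proof}
Call the three summands $V_0,W_1,W_2$. The partial derivatives of $x$ are
\[
(g,0,0),\quad (g',f,0),\quad (0,0,h),\quad (ag'+bg'',0,ch'),\quad (0,bf',0).
\]
Since $f(y)=y\,h(y^2)$, we have $\spa{f(y),f'(y)}=\spa{h(y^2),h'(y^2)}$ for $y\ne0$. So, for general values of the parameters, the last four vectors project to a basis of
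\[
\spa{h(y^2),h'(y^2)}\oplus\spa{h(u),h'(u)}\subset W_1\oplus W_2.
\]
Hence $\dim X=4$ and the five vectors span $T_x$. Take three general points. By Hermite interpolation, the twelve projected vectors form a basis of $W_1\oplus W_2$, and $g(u_1),g(u_2),g(u_3)$ form a basis of $V_0$. So the three tangent spaces span $\CC^{15}$. Thus $X$ is non-degenerate and $(N_3)$ holds.

The space $T_x\cap V_0=\spa{g(u)}$ determines $u$. The projection of $T_x$ to $W_1$ determines $y^2$. The space
\[
T_x\cap(V_0\oplus W_2)=\spa{(g,0,0),\ (0,0,h),\ (ag'+bg'',0,ch')}
\]
then determines $(a:b:c)$, because $g,g',g''$ are independent and so are $h,h'$. Hence the Gauss map is generically finite.

Let $x_i=x(a_i,b_i,c_i,u_i,y_i)$, $i=1,2$, be general. Put $\alpha=2(b_1+b_2)/(u_1-u_2)$ and
\[
x_1^*=x(a_1+\alpha,\,-b_2,\,c_1,\,u_1,\,-y_2),\qquad x_2^*=x(a_2-\alpha,\,-b_1,\,c_2,\,u_2,\,-y_1).
\]
We claim that $x_1^*+x_2^*=x_1+x_2$. This is clear in $W_2$, and it holds in $W_1$ because $f$ is odd. In $V_0$ the difference of the two sides is
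\[
\alpha\,\bigl(g(u_1)-g(u_2)\bigr)-(b_1+b_2)\bigl(g'(u_1)+g'(u_2)\bigr).
\]
It vanishes because $2(g(u_1)-g(u_2))=(u_1-u_2)(g'(u_1)+g'(u_2))$, as $g$ has degree $2$.

If $x_1^*=\lambda x_1+\mu x_2$, then the component in $W_2$ gives $(\lambda,\mu)=(1,0)$, while the component in $W_1$ gives $(\lambda,\mu)=(0,1)$. So the general point $[x_1+x_2]$ of $\sigma_2(X)$ lies on two distinct secant lines.
\end{proof}

The equality $\sigma_3(X)=\PP^{14}$ plays no role here. With $h$ of any degree $d\ge5$ and $f(y)=y\,h(y^2)$, the same proof gives an example in $\PP^{2d+4}$.

\section{Applications to tensors}\label{appl}

When the linear spaces contained in $X$ are known, Theorem \ref{linear} gives more than Theorem \ref{main}. The varieties of this section are smooth, and they are not linear because they satisfy $(N_2)$. So $t_1=0$, by Zak's theorem on the finiteness of the Gauss map (\cite[Chapter I]{zak}).

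The next theorem replaces $k+n-1$ by $k+1$ in \cite[Theorems 5.3, 5.6 and 5.9]{bbc}, from which we borrow the exchange of two factors and the use of the trisecant lemma. Part (i) is the case of \cite[Theorem 1.5]{mm} used for partially symmetric tensors, which needs a separate proof in view of Theorem \ref{fourfold}.

\begin{theorem}\label{sv}
Let $X$ be the Segre-Veronese embedding of $\PP^{n_1}\times\dots\times\PP^{n_m}$ of multidegree $(d_1,\dots,d_m)$, and assume $(N_{k+1})$.
\begin{enumerate}
\item[(i)] $X$ is $k$-identifiable.
\item[(ii)] Suppose that, whenever $d_i=1$, either $n_i=1$ or $(n_l,d_l)=(n_i,d_i)$ for some $l\ne i$. Then $X$ is not weakly $k$-defective.
\end{enumerate}
\end{theorem}

\begin{proof}
If $t_k=0$, the last paragraph of the proof of Theorem \ref{main} gives identifiability. So assume $t_k>0$. Then $k\ge2$, and $t_k>t_{k-1}$ by Lemma \ref{convex}.

On a linear space $L\subset X$ of positive dimension, $\Oo_L(1)$ is the product of the pull-backs of the bundles $\Oo_{\PP^{n_i}}(d_i)$. Hence exactly one projection $L\to\PP^{n_\nu}$ is non-constant, and $d_\nu=1$. By Theorem \ref{linear} this applies to $L=\PP(K_x(A))$. Since $\Omega_k$ is irreducible and invariant under permutations, the index $\nu$ is the same for a general $A$ and all $x\in A$. Write $X=\PP(U)\times Y\subset\PP(U\otimes W)$, where $\PP(U)$ is the $\nu$-th factor, and write $x_i=a_i\otimes y_i$. Then $K_{x_i}(A)\subset U\otimes y_i$.

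(i) We have $T_{a\otimes y}=U\otimes y+a\otimes T_y\widehat Y$. So $y_1,\dots,y_k$ are independent for every $A\in\Omega_k$. If $x_0=a_0\otimes y_0$ is a further general point, then
\[
a_0\otimes\bigl(T_{y_0}\widehat Y\cap\spa{y_1,\dots,y_k}\bigr)\subset T_{x_0}\cap M_A=0.
\]
Hence $Y$ has codimension at least $k$ in $\PP(W)$. Let $\sum a_j^*\otimes y_j^*$ be any decomposition, with $k$ summands, of the general point $\sum a_i\otimes y_i$. By Lemma \ref{tangent}(ii), the $y_j^*$ are independent and lie in $\spa{y_1,\dots,y_k}$. By the trisecant lemma we may reorder and rescale so that $y_i^*=y_i$ for all $i$. Then also $a_i^*=a_i$.

(ii) If $n_\nu=1$, then $K_{x_1}(A)=U\otimes y_1$ does not depend on $x_k$, so $t_k=t_{k-1}$ by Lemma \ref{convex}, a contradiction. Otherwise, a projective automorphism of $X$ exchanges the $\nu$-th factor with another one. It maps general contact loci to general contact loci, against the uniqueness of $\nu$.
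\end{proof}

For instance, the Segre embedding of $(\PP^1)^m$, $m\ge5$, has no defective secant variety (\cite{cgg}). So it is not weakly $k$-defective when $(k+1)(m+1)\le2^m$, which confirms the range stated in \cite{cm}.

Finally we consider Grassmannians, as proposed in the introduction of \cite{bbc}. They contain large linear spaces, but two additional points are enough.

\begin{proposition}\label{grass}
Let $X$ be the Grassmannian of $p$-dimensional subspaces of $\CC^m$, $2\le p\le m-2$, in its Pl\"ucker embedding. If $(N_{k+2})$ holds, then $X$ is not weakly $k$-defective.
\end{proposition}

\begin{proof}
Suppose $t_k>0$. Then $t_{k+1}\ge2$, by Lemma \ref{convex}. Let $A$ be a general list of $k+1$ points, and let $U\subset\CC^m$ correspond to $x_1$. By Theorem \ref{linear}, $L=\PP(K_{x_1}(A))$ is contained in $X$.

The lines of $X$ through $[x_1]$ correspond to the flags $U^-\subset U\subset U^+$ with $\dim U^\pm=p\pm1$. Those contained in $L$ have either the same $U^-$ or the same $U^+$, and not both, since $\dim L\geq 2$. By irreducibility, the same alternative occurs for general $A$. By duality we may assume it is the first one. We get a $GL_m$-equivariant rational map $A\mapsto U^-(A)$.

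For each $j\ge2$, the space $L$ contains $\PP(K_{x_1}(A\setminus x_j))$, which has dimension $t_k>0$ and therefore determines $U^-(A)$. So $U^-(A)$ depends on none of $x_2,\dots,x_{k+1}$. By equivariance, it is a hyperplane of $U$ fixed by the stabilizer of $U$. This is impossible for $p\ge2$.
\end{proof}

\end{document}
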